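\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\X}{\boldsymbol X}
\newcommand{\x}{\boldsymbol x}
\newcommand{\vct}{\boldsymbol v}
\newcommand{\rct}{\boldsymbol r}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\title{A short proof of automaticity\\
for recurrences over finite $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider recurrences on $\N^n$ whose rule is an ordered product of
endomorphisms of a finite $p$-group. Dumitru and Prunescu proved that
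$p$-automatic data give a $p$-automatic solution when the predecessor
vectors are lexicographically positive and take both signs in at most
one coordinate. We give a short, self-contained proof of the full
theorem. The linear case is solved on all of $\Z^n$, with an auxiliary
source on one boundary strip chosen to cancel the solution there.
This source exists because an injective endomorphism of a
finite-dimensional vector space is surjective. The proof needs no
Weierstrass division, no change of coordinates, and no separate
treatment of abelian groups of higher exponent.
\end{abstract}

\section{Introduction and statements}\label{sec:introduction}

A recurrence on $\N^n$ prescribes the entries of an array near the
coordinate hyperplanes and computes every other entry from finitely
many earlier ones. When the entries lie in a finite $p$-group, one may
hope to bypass this computation and obtain an entry by feeding the
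base-$p$ digits of its index to a finite automaton. Arrays for which
this is possible are called $p$-automatic.

Prunescu \cite{Prunescu} established this property for affine rules
over finite fields with nonnegative predecessor vectors, and asked
about negative entries and other groups. Dumitru and Prunescu
\cite[Theorem~1.6]{DP} prove it for all finite $p$-groups, provided
that the predecessor vectors take both signs in at most one coordinate.
They also show that it can fail with two such coordinates
\cite[Section~8]{DP}. We know of no other proof of their theorem.

Their argument has five stages. The case of $\F_p^s$ combines the
Christol--Salon theorem with a matrix division lemma, which rests on
algebraic Weierstrass division in positive characteristic \cite{Rond}.
The result is then lifted to $(\Z/p^e\Z)^s$, transferred to unequal
cyclic factors, and extended to nonabelian groups by induction.
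Finally, an integer change of coordinates, with a comparison of the old
and new boundaries, admits the coordinates whose entries are all
nonpositive.

The proof below has two stages. Section~\ref{sec:linear} treats
$\F_p^s$ under the full sign condition, using linear algebra and the
fact that automatic Laurent series form a field. This replaces both the
division argument and the change of coordinates.
Section~\ref{sec:groups} passes directly from $\F_p^s$ to every finite
$p$-group. The field property is proved in Section~\ref{sec:kernels},
so the Christol--Salon theorem is not assumed either.

The step that we contribute is the proof of
Proposition~\ref{prop:linear}. Its device of imposing a boundary
condition through unknown sources on the boundary is borrowed from
potential theory. For difference equations it is known as the
capacitance matrix method \cite{BDGG}, or as a discrete single-layer
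potential \cite{MR}. Here the strip is in general infinite, and the
system for the sources becomes finite over a field of automatic series.
Earlier algebraicity results for one negative direction, all in
characteristic zero, use roots of the kernel polynomial \cite{BMP},
power-series division \cite{HK}, or, for systems, Puiseux roots and a
perturbation \cite{BK}. Section~\ref{sec:field} follows the classical
proof of Christol's theorem \cite{CKMR,Salon,SW}, in the field of
iterated Laurent series used in \cite{AB}. The group induction is that
of \cite[Section~6]{DP}, which follows Pivato \cite{Pivato}. It only
ever calls on the case of $\F_p^s$, which is why the two intermediate
abelian stages can be omitted.

Let $p$ be a prime and $\N=\{0,1,\ldots\}$. We order $\Z^n$
lexicographically throughout, so $\vct>0$ means that the first nonzero
entry of $\vct$ is positive. Fix
\[
 P=\{\vct_1,\ldots,\vct_m\}\subset\Z^n,\qquad m\ge1,\qquad
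 \vct_j>0,\qquad d_i=\max\bigl(0,\max_j(v_j)_i\bigr).
\]
The \emph{interior} and the \emph{boundary} are
\[
 I=\{\x\in\N^n:x_i\ge d_i\text{ for all }i\},\qquad C=\N^n\setminus I.
\]
Thus $C$ is the union of the \emph{faces} $\{\x\in\N^n:x_i=t\}$ with
$0\le t<d_i$. For $\x\in I$, each point $\x-\vct_j$ lies in $\N^n$ and
precedes $\x$. Since $\N^n$ is well ordered, values on $C$ and a rule
expressing the value at $\x\in I$ through the values at the points
$\x-\vct_j$ determine exactly one array.

\begin{definition}\label{def:automatic}
Let $u$ be an array on $\N^n$ or on $\Z^n$ with values in a finite set.
For $\rct\in\cD=\{0,\ldots,p-1\}^n$, the \emph{Cartier operator}
$\Lambda_{\rct}$ is given by
\[
 (\Lambda_{\rct}u)(\x)=u(p\x+\rct).
\]
A set of arrays is \emph{stable} if every $\Lambda_{\rct}$ maps it into
itself. The array $u$ is \emph{$p$-automatic}, or simply
\emph{automatic}, if it belongs to a finite stable set.
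\end{definition}

The smallest stable set containing $u$ is its $p$-kernel. On $\N^n$,
the definition is therefore the standard finite-kernel form of the
definition by automata \cite[Section~14.2]{AS}. A finite stable set
serves as the state set of an automaton reading least significant
digits first. Its initial state is $u$, its transitions are the
$\Lambda_{\rct}$, and a state $w$ has output $w(0)$.

\begin{theorem}[Dumitru--Prunescu]\label{thm:main}
Assume that $\min_j(v_j)_i<0<\max_j(v_j)_i$ holds for at most one
index $i$. Let $\alpha_1,\ldots,\alpha_m$ be endomorphisms of a finite
$p$-group $G$, and let $b:\N^n\to G$ be $p$-automatic. Let $c:C\to G$
restrict on each face to a $p$-automatic array in the remaining $n-1$
coordinates. Then the array $a:\N^n\to G$ determined by $a=c$ on $C$ and
\begin{equation}\label{eq:rule}
 a(\x)=\alpha_1(a(\x-\vct_1))\cdots\alpha_m(a(\x-\vct_m))\,b(\x)
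 \qquad(\x\in I)
\end{equation}
is $p$-automatic.
\end{theorem}

For $n=1$, the faces are points and $c$ is arbitrary. The sign condition
always holds for $n\le2$, because the first coordinate has no negative
entries. Every homomorphism $G^m\to G$ is the product of its
restrictions to the $m$ factors, so homomorphism rules have the form
\eqref{eq:rule}. The theorem therefore contains the automaticity
assertions of \cite[Theorems~1.2 and~1.3, Corollaries~1.4 and~1.5]{DP}.
The first of these also provides an explicit automaton for nonnegative
predecessors. Section~\ref{sec:explicit} recovers that supplement.

\section{Finite kernels and automatic series}\label{sec:kernels}

We need two kinds of operations on automatic arrays. Those of the first
kind act on entries and indices, and allow us to cut an array along a
boundary. Those of the second kind are the field operations on
generating series.

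\subsection{Translations, masks and boundary data}

\begin{lemma}[Closure properties]\label{lem:closure}
The following arrays are automatic.
\begin{enumerate}
\item[(a)] The restriction to $\N^n$ of an automatic array on $\Z^n$,
and the extension to $\Z^n$, by a constant, of an automatic array
on $\N^n$.
\item[(b)] The array $\x\mapsto\varphi(u_1(\x),\ldots,u_t(\x))$, where
the $u_i$ are automatic and $\varphi$ is any map between finite sets.
\item[(c)] Each translate $(T_{\vct}u)(\x)=u(\x-\vct)$ of an automatic
array $u$ on $\Z^n$.
\item[(d)] The indicator of any finite Boolean combination of
half-spaces $\{\x\in\Z^n:x_i\ge t\}$.
\item[(e)] The boundary function $c$ of Theorem~\ref{thm:main},
extended to $\Z^n$ by the identity of $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a digit $r_i$, we have $px_i+r_i\ge0$ exactly when $x_i\ge0$.
Hence both operations in (a) commute with every $\Lambda_{\rct}$.
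So does the operation in (b). These operations therefore take finite
stable sets to finite stable sets.

For (c), write $\rct-\vct=\rct'-p\vct'$ with $\rct'\in\cD$. Then
$\Lambda_{\rct}T_{\vct}=T_{\vct'}\Lambda_{\rct'}$ and $|v'_i|\le|v_i|$
for all $i$. Thus the translates of a finite stable set by all integer
vectors in the box $\prod_i[-|v_i|,|v_i|]$ form a finite stable set.

The indicator of $\{x_i\ge0\}$ is fixed by every $\Lambda_{\rct}$, so
(d) follows from (b) and (c). For (e), regard the data on a face $x_i=t$
as an array on $\N^n$ independent of $x_i$. This array is automatic,
and (a) extends it to $\Z^n$. By (b) and (d), we may select at each
point the value supplied by the first face containing it, or the
identity if there is no such face.
\end{proof}

\subsection{The field of automatic Laurent series}\label{sec:field}

Consider the field of iterated Laurent series
\[
 \cL=\F_p((X_n))\cdots((X_2))((X_1)).
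\]
A subset of $\Z^n$ is well ordered exactly when its first coordinates
are bounded below and each slice with fixed first coordinate is well
ordered. By induction on $n$, the elements of $\cL$ are therefore the
series $F=\sum_{\x\in\Z^n}F(\x)\X^{\x}$ with well-ordered support, with
the usual sum and product (see also \cite[Section~4]{AB}). We identify
a series with its coefficient array, so $F(\x)$ always denotes a
coefficient. The field $\cL$ contains $\F_p[[\X]]$ and the field
$K=\F_p(\X)$ of rational functions.

The map $\x\mapsto p\x+\rct$ is increasing, so $\Lambda_{\rct}$ is an
additive map from $\cL$ to itself. For $F,H\in\cL$,
\begin{equation}\label{eq:cartier}
 F=\sum_{\rct\in\cD}\X^{\rct}(\Lambda_{\rct}F)^p,\qquad
 \Lambda_{\rct}(FH^p)=(\Lambda_{\rct}F)H.
\end{equation}
Indeed, taking a $p$th power multiplies all exponents by $p$, so the
first identity sorts the terms of $F$ by their exponents modulo $p$.
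Multiplying it by $H^p$ and selecting one residue class gives the second.

\begin{proposition}[Christol's theorem in $\cL$]\label{prop:field}
A series $F\in\cL$ is automatic if and only if it is algebraic over $K$.
In particular, the automatic series form a subfield $\cA$ of $\cL$
containing $K$.
\end{proposition}
\begin{proof}
\textit{Automatic series are algebraic.}
Let $F_1,\ldots,F_t\in\cL$ be the $p$-kernel of $F$, and let $W_e$ be
the $K$-span of $F_1^{p^e},\ldots,F_t^{p^e}$. Apply the first identity
in \eqref{eq:cartier} to each $F_i$ and raise it to the power $p^e$.
This gives $W_e\subset W_{e+1}$. The $t+1$ series
$F,F^p,\ldots,F^{p^t}$ thus lie in $W_t$, and so are linearly dependent
over $K$.

\textit{Algebraic series are automatic.}
Since $K(F)$ has finite dimension over $K$, there is a relation
\[
 \sum_{i=0}^tq_iF^{p^i}=0,\qquad q_i\in\F_p[\X],\quad q_t\ne0.
\]
Take $t$ minimal. Then $q_0\ne0$, since otherwise an operator
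$\Lambda_{\rct}$ with $\Lambda_{\rct}q_t\ne0$ would give the shorter
relation $\sum_{i\ge1}(\Lambda_{\rct}q_i)F^{p^{i-1}}=0$. Let $D$ bound
the total degrees of the $q_i$. The series
\[
 H=\frac1{q_0}\sum_{i=0}^th_iF^{p^i},\qquad
 h_i\in\F_p[\X],\quad\deg h_i\le D,
\]
form a finite set containing $F$. Put
$\widetilde h_i=q_0^{p-2}(q_0h_i-h_0q_i)$. Eliminating the term $i=0$ by
the relation, and then using \eqref{eq:cartier}, gives
\[
 H=\sum_{i=1}^t\widetilde h_i\biggl(\frac{F^{p^{i-1}}}{q_0}\biggr)^{p},
 \qquad
 \Lambda_{\rct}H=\frac1{q_0}\sum_{i=1}^t
        (\Lambda_{\rct}\widetilde h_i)F^{p^{i-1}}.
\]
As $\deg\widetilde h_i\le pD$, we have
$\deg\Lambda_{\rct}\widetilde h_i\le D$. The set is therefore stable.
\end{proof}

\section{Solving the linear case with a boundary source}\label{sec:linear}

On the whole lattice, a linear recurrence is solved by inverting a
matrix. The result need not have the required boundary values. We
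correct it by adding a source on the boundary strip of the exceptional
coordinate, where the original problem imposes no recurrence.

\begin{proposition}[Linear case]\label{prop:linear}
Let $P$ satisfy the sign condition of Theorem~\ref{thm:main}, and let
$A_1,\ldots,A_m$ be $s\times s$ matrices over $\F_p$. Let
$g:\Z^n\to\F_p^s$ be automatic and zero outside $I$. Then the array
$z:\N^n\to\F_p^s$ determined by
\[
 z(\x)=0\quad(\x\in C),\qquad
 z(\x)=\sum_jA_jz(\x-\vct_j)+g(\x)\quad(\x\in I)
\]
is automatic.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:closure}(b), the vectors in $\cA^s$ are the automatic
arrays $\Z^n\to\F_p^s$ with well-ordered support. In particular,
$g\in\cA^s$. For nonzero $F\in\cA^s$, let $\nu(F)$ be the least point of
its support.

\textit{Inverting the recurrence on $\Z^n$.}
The matrix $M=\mathrm{Id}-\sum_jA_j\X^{\vct_j}$ has entries in
$K\subset\cA$, and it acts on $\cA^s$ by
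\[
 (MF)(\x)=F(\x)-\sum_jA_jF(\x-\vct_j).
\]
If $F\ne0$ and $\x\le\nu(F)$, the sum vanishes because every $\vct_j$
is positive. Hence $MF\ne0$ and $\nu(MF)=\nu(F)$. It follows that $M$
is invertible over the field $\cA$, and that
\begin{equation}\label{eq:least}
 \nu(M^{-1}F)=\nu(F)\qquad(0\ne F\in\cA^s).
\end{equation}

\textit{Choosing the source.}
Choose $k$ so that no coordinate other than $k$ takes both signs on $P$.
Put
\[
 S=\{\x\in\Z^n:0\le x_k<d_k\},\qquad
 V=\{R\in\cA^s:R=0\text{ outside }S\}.
\]
Deleting all terms outside $S$ defines a map $\pi:\cA^s\to V$, by
Lemma~\ref{lem:closure}. Let $\cA_0$ consist of the series in $\cA$ that
do not involve $X_k$. It is a field, being the intersection of $\cA$
with the iterated Laurent series field in the other variables.
Multiplication by an element of $\cA_0$ does not change exponents of
$X_k$, so $V$ is an $\cA_0$-vector space and $\pi$ is $\cA_0$-linear.
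Again by Lemma~\ref{lem:closure}, each element of $V$ has a unique
expression $\sum_{0\le t<d_k}R_tX_k^t$ with $R_t\in\cA_0^s$. Thus $V$
has finite dimension $sd_k$ over $\cA_0$.

Consider the $\cA_0$-linear map
\[
 \Phi:V\longrightarrow V,\qquad \Phi(R)=\pi M^{-1}R.
\]
If $R\ne0$, then \eqref{eq:least} shows that $M^{-1}R$ is nonzero at the
point $\nu(R)\in S$. So $\Phi$ is injective, and therefore surjective.
Choose $R\in V$ with $\Phi(R)=\pi M^{-1}g$, and set
\[
 F=M^{-1}(g-R)\in\cA^s.
\]
Then $\pi F=0$ and $MF=g-R$, so
\begin{equation}\label{eq:strip}
 F(\x)=0\quad(\x\in S),\qquad
 F(\x)=\sum_jA_jF(\x-\vct_j)+g(\x)\quad(\x\notin S).
\end{equation}

\textit{Checking the other faces.}
Let $i\ne k$ and $d_i>0$. Coordinate $i$ takes a positive value on $P$,
so $(v_j)_i\ge0$ for all $j$. Suppose that the support of $F$ meets
$E=\{\x\in\Z^n:x_i<d_i\}$, and let $\x$ be the least common point.
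Each $\x-\vct_j$ lies in $E$ and precedes $\x$, so $F(\x-\vct_j)=0$.
Also $g(\x)=0$, since $\x\notin I$. Either case of \eqref{eq:strip}
now gives $F(\x)=0$, a contradiction.

A coordinate with $d_i=0$ has no faces, and the faces of coordinate $k$
lie in $S$. Hence $F$ vanishes on $C$. It satisfies the recurrence on
$I$ by \eqref{eq:strip}, because $I\cap S=\varnothing$. By uniqueness,
$z$ is the restriction of $F$ to $\N^n$, which is automatic by
Lemma~\ref{lem:closure}(a).
\end{proof}

The series $F$ may have nonzero coefficients outside $\N^n$, in the
directions with $d_i=0$. The recurrence at an interior point never reads
them. This is why those directions require no change of coordinates.

\subsection{An example with one negative entry}

Take $s=1$, $P=\{(1,1),(1,-1)\}$ and $A_1=A_2=1$. Write $X,Y$ for the
variables and let $g=XY$. Then $S$ is the line $x_2=0$, and
\[
 M=1-X(Y+Y^{-1}),\qquad M^{-1}=\sum_{t\ge0}X^t(Y+Y^{-1})^t.
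\]
Here $V=\cA_0$, and $\Phi$ is multiplication by the coefficient of $Y^0$
in $M^{-1}$. The source is obtained by one division,
\[
 R=\frac{\sum_{t\ge0}\binom{2t+1}{t}X^{2t+2}}
        {\sum_{t\ge0}\binom{2t}{t}X^{2t}}
  =X^2+X^4+2X^6+5X^8+\cdots,
\]
and $F=(XY-R)/M$. The coefficients of $R$ are the Catalan numbers
modulo $p$, as expected for walks on a half-line. No root of $M$ was
needed to find them.

\section{Passing to arbitrary finite
\texorpdfstring{$p$}{p}-groups}\label{sec:groups}

We follow the central induction of \cite[Section~6]{DP}. Once the
solution is known modulo a suitable central subgroup, the remaining
error satisfies a linear recurrence over $\F_p$. We arrange for this
error to be trivial on the boundary.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $|G|$ and may assume that $G$ is nontrivial. As $G$
is nilpotent, its lower central series has a last nontrivial term $Z$.
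This term is central, and every endomorphism of $G$ maps it into itself.
The same holds for the nontrivial subgroup $N=\{y\in Z:y^p=1\}$, which
is isomorphic to $\F_p^s$ for some $s\ge1$.

The array $\overline a=aN$ satisfies a recurrence of the form
\eqref{eq:rule} over $G/N$, with the induced endomorphisms and the
projected data. It is automatic by induction. Choose coset
representatives $\sigma:G/N\to G$, and put
\[
 u=c\ \text{ on }C,\qquad u=\sigma\circ\overline a\ \text{ on }I,\qquad
 u=1\ \text{ on }\Z^n\setminus\N^n.
\]
Define $g:\Z^n\to G$ by $g=1$ outside $I$ and
\[
 g(\x)=u(\x)^{-1}\alpha_1(u(\x-\vct_1))\cdots
       \alpha_m(u(\x-\vct_m))\,b(\x)\qquad(\x\in I).
\]
Both $u$ and $g$ are automatic by Lemma~\ref{lem:closure}.

The array $z(\x)=u(\x)^{-1}a(\x)$ on $\N^n$ takes values in $N$ and
equals $1$ on $C$. Substitute $a=uz$ in \eqref{eq:rule}. The factors
$\alpha_j(z(\x-\vct_j))$ lie in $N$ and so are central. Moving them to
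the left gives
\[
 z(\x)=\alpha_1(z(\x-\vct_1))\cdots\alpha_m(z(\x-\vct_m))\,g(\x)
 \qquad(\x\in I).
\]
In particular, $g$ takes values in $N$. Written additively, this is the
recurrence of Proposition~\ref{prop:linear}, with $A_j$ the matrix of
$\alpha_j|_N$. Hence $z$ is automatic, and so is the pointwise product
$a=uz$.
\end{proof}

\subsection{Explicit states for nonnegative predecessors}\label{sec:explicit}

The proof of Theorem~\ref{thm:main} is complete. For $P\subset\N^n$, we
add a description of the automaton. It is the fixed-denominator
construction of \cite{RY} and \cite[Theorem~3.5]{DP}, now needed only
over $\F_p$.

In this case no source is required in Proposition~\ref{prop:linear}.
The series $F=M^{-1}g$ satisfies \eqref{eq:strip} with $S=\varnothing$,
and the check of the faces applies to every coordinate. The polynomial
$Q=\det M$ has constant coefficient $1$. Let $U_1,\ldots,U_t$ be a
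stable list of power series containing the components of $g$.
By Cramer's rule, each component of $F$ has the form
$Q^{-1}\sum_lh_lU_l$ with polynomials $h_l$. Let $D$ bound the degrees
of $Q$ and of these $h_l$ in each variable. By \eqref{eq:cartier},
\[
 \Lambda_{\rct}\Bigl(\frac1Q\sum_lh_lU_l\Bigr)
 =\frac1Q\sum_l\sum_{\rct'\in\cD}
   \Lambda_{\rct}\bigl(\X^{\rct'}h_lQ^{p-1}\bigr)\,\Lambda_{\rct'}U_l.
\]
The new polynomial coefficients have degree at most
$\lfloor(pD+p-1)/p\rfloor=D$ in each variable. Take as states the
finitely many tuples $(h_1,\ldots,h_t)$ obeying this bound. The display
gives the transitions, and the output is $\sum_lh_l(0)U_l(0)$.

The proof of Lemma~\ref{lem:closure} likewise exhibits each stable set
together with its transitions. The subgroup $N$ and the map $\sigma$
can be computed from the multiplication table of $G$. The induction
thus builds an automaton for $a$ from automata for the data in at most
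$\log_p|G|$ rounds.

\section{Further questions}\label{sec:questions}

The sign condition ensures that a single strip suffices, and the
sources on one strip form a finite-dimensional space over $\cA_0$.
With two strips, the projection is in general linear only over the
series involving neither exceptional variable. The space of sources
has infinite dimension over that field, so injectivity no longer implies
surjectivity. The counterexamples of \cite[Section~8]{DP} show that this
obstacle cannot always be overcome. Deciding when the two-strip map is
surjective may help with the classification problem posed in
\cite[Section~13]{DP}.

That section also asks for bounds on the construction when negative
entries occur. Each round of our induction inverts the $s\times s$
matrix $M$ and the $sd_k\times sd_k$ matrix of $\Phi$. We have not
estimated how the second inversion affects the number of states.

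\begin{thebibliography}{99}

\bibitem{AB}
B.~Adamczewski and J.~P.~Bell,
Diagonalization and rationalization of algebraic Laurent series,
\emph{Ann. Sci. \'Ec. Norm. Sup\'er.} (4) \textbf{46} (2013), 963--1004.

\bibitem{AS}
J.-P.~Allouche and J.~Shallit,
\emph{Automatic Sequences: Theory, Applications, Generalizations},
Cambridge University Press, 2003.

\bibitem{BMP}
M.~Bousquet-M\'elou and M.~Petkov\v sek,
Linear recurrences with constant coefficients: the multivariate case,
\emph{Discrete Math.} \textbf{225} (2000), 51--75.

\bibitem{BK}
M.~Buchacher and M.~Kauers,
Inhomogeneous restricted lattice walks, arXiv:1811.06725, 2018.

\bibitem{BDGG}
B.~L.~Buzbee, F.~W.~Dorr, J.~A.~George and G.~H.~Golub,
The direct solution of the discrete Poisson equation on irregular regions,
\emph{SIAM J. Numer. Anal.} \textbf{8} (1971), 722--736.

\bibitem{CKMR}
G.~Christol, T.~Kamae, M.~Mend\`es France and G.~Rauzy,
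Suites alg\'ebriques, automates et substitutions,
\emph{Bull. Soc. Math. France} \textbf{108} (1980), 401--419.

\bibitem{DP}
B.~Dumitru and M.~Prunescu,
Automatic $n$-dimensional recurrences over finite $p$-groups with
negative predecessor coordinates, arXiv:2611.17358, 2026.

\bibitem{HK}
H.~Hauser and C.~Koutschan,
Multivariate linear recurrences and power series division,
\emph{Discrete Math.} \textbf{312} (2012), 3553--3560.

\bibitem{MR}
P.-G.~Martinsson and G.~J.~Rodin,
Boundary algebraic equations for lattice problems,
\emph{Proc. R. Soc. A} \textbf{465} (2009), 2489--2503.

\bibitem{Pivato}
M.~Pivato,
Multiplicative cellular automata on nilpotent groups: structure, entropy,
and asymptotics, \emph{J. Stat. Phys.} \textbf{110} (2003), 247--267.

\bibitem{Prunescu}
M.~Prunescu,
$\F_p$-affine recurrent $n$-dimensional sequences over $\F_q$ are
$p$-automatic, \emph{European J. Combin.} \textbf{34} (2013), 260--284.

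\bibitem{Rond}
G.~Rond,
Local zero estimates and effective division in rings of algebraic power
series, \emph{J. Reine Angew. Math.} \textbf{737} (2018), 111--160.

\bibitem{RY}
E.~Rowland and R.~Yassawi,
Automatic congruences for diagonals of rational functions,
\emph{J. Th\'eor. Nombres Bordeaux} \textbf{27} (2015), 245--288.

\bibitem{Salon}
O.~Salon,
Suites automatiques \`a multi-indices et alg\'ebricit\'e,
\emph{C. R. Acad. Sci. Paris S\'er. I Math.} \textbf{305} (1987), 501--504.

\bibitem{SW}
H.~Sharif and C.~F.~Woodcock,
Algebraic functions over a field of positive characteristic and Hadamard
products, \emph{J. London Math. Soc.} (2) \textbf{37} (1988), 395--403.

\end{thebibliography}
\end{document}
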